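# Synchronous Dynamical Systems Are Hard on Directed Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

In a synchronous dynamical system, every node of a network repeatedly updates its state from its own state and those of its in-neighbours. Which networks make the long-term behaviour of such a system hard to decide? Eiben, Ganian, Hamm and Korchemna showed that reachability is PSPACE-complete at treewidth two and fixed-parameter tractable by treedepth.

We determine the exact boundary. Our main result is that reachability is PSPACE-complete on a single directed path of Boolean nodes. Conversely, the length of every orbit is bounded in terms of the longest directed path in the network. This gives a dichotomy for all subgraph-closed classes of directed networks and every domain size. For the two standard convergence problems, over larger domains, the boundary is given by directed paths inside strong components. We also answer both open questions of Eiben et al.

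## 1 Introduction

Synchronous dynamical systems (SyDS) model the spread of opinions, diseases and regulatory signals through networks. Each node of a directed graph holds a value from a finite domain, and all nodes apply their local update functions simultaneously. Three questions are central. REACHABILITY asks whether one configuration evolves into another. CONVERGENCE asks whether a given configuration evolves into a fixed point. CONVERGENCE GUARANTEE asks whether all configurations do.

All three problems are PSPACE-complete [1, 3], which has motivated the study of restricted networks. REACHABILITY remains hard for bounded treewidth and degree [1] and on acyclic networks [11]. Eiben, Ganian, Hamm and Korchemna [6] proved REACHABILITY and CONVERGENCE hard for treewidth 2 and in-degree 3, and gave fixed-parameter algorithms for treedepth. They also discovered that a Boolean directed path can have an exponential period. In their reduction such paths serve as counters, while the logic is carried out by nodes with several in-neighbours.

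**Contribution.** We show that the path alone can carry out the entire computation.

**Theorem 1.** *REACHABILITY is PSPACE-complete on Boolean SyDS whose network is a directed path.*

On such a path, a node's only bit of memory is also its only output, and no information flows back. There is no second wire for a clock or an operand. This distinguishes the setting from the cascades of Krohn and Rhodes [9], in which a component sees all earlier components.

Data must therefore be interleaved in time. A node can integrate its input modulo 2, and the initial states of many integrators can add a periodic control pattern to the data. However, they also integrate the data itself, and no single node can undo this. The core of our proof is a path that *differentiates* an encoded stream. We build it by moving, cancelling and duplicating defects in the pattern …0101…. Computing with defects in a periodic background is familiar from cellular automata [4].

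Theorem 1 identifies the only structural source of hardness. Let λ(G) be the maximum number of nodes on a directed path in G.

**Theorem 2.** *There is a computable function f such that every orbit of a SyDS with network G and domain size q contains at most f(λ(G), q) configurations. Hence REACHABILITY is fixed-parameter tractable when parameterized by λ.*

Since λ(G) < 2^{td(G)}, this extends the treedepth result of [6], and it also covers dense networks of unbounded treewidth. For acyclic Boolean networks, a bound on periods in terms of directed paths is due to Richard [10].

**Corollary 3.** *Fix q ≥ 2 and a subgraph-closed class of directed graphs. REACHABILITY on this class is in P if λ is bounded on the class, and PSPACE-hard otherwise.*

Indeed, in the second case the class contains every directed path.

For the convergence problems, the relevant parameter is λ\*(G), the maximum of λ over the strong components of G.

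**Theorem 4.** *CONVERGENCE is fixed-parameter tractable when parameterized by λ\*, and CONVERGENCE GUARANTEE is in coNP when λ\* is bounded.*

*Conversely, there are a polynomial p and a constant q₀ with the following property. Given a quantified Boolean formula Φ, a directed graph G, and a directed path on p(|Φ|) nodes inside a strong component of G, one can construct in polynomial time:*

1. *for every fixed q ≥ 3, an instance of CONVERGENCE on G that is positive exactly if Φ is true;*
2. *for every fixed q ≥ q₀, an instance of CONVERGENCE GUARANTEE on G that is positive exactly if Φ is false.*

Eiben et al. asked for the complexity of CONVERGENCE GUARANTEE under bounded treedepth or treewidth, and whether it is tractable for treewidth plus in-degree. We answer both questions.

**Corollary 5.** *On Boolean SyDS, CONVERGENCE GUARANTEE is coNP-complete for every treedepth bound of at least 2. It is PSPACE-complete on networks whose pathwidth and degree are bounded by a suitable constant.*

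Table 1 summarizes the classification. We additionally show that the non-elementary parameter dependence in Theorem 2 and in [6] is unavoidable unless P = PSPACE (Theorem 15).

| Problem | Parameter | Short paths | Long paths | Domain for hardness |
|---|---|---|---|---|
| REACHABILITY | λ | FPT | PSPACE-hard | q ≥ 2 |
| CONVERGENCE | λ\* | FPT | PSPACE-hard | q ≥ 3 |
| CONVERGENCE GUARANTEE | λ\* | in coNP | PSPACE-hard | q ≥ q₀ |

*Table 1: The boundaries established in this paper.*

## 2 Preliminaries

We write [E] for the truth value of a condition E. Bits are added modulo 2.

**Synchronous Dynamical Systems.** A SyDS consists of a directed graph G, a domain of fixed size q, and a local function for each node v. This function takes the states of v and of its in-neighbours and returns the next state of v. Local functions are given as circuits; our algorithms only evaluate them. A *configuration* assigns a state to every node. Its *orbit* x⁰, x¹, … arises by repeatedly updating all nodes at once. A *fixed point* is a configuration that the update leaves unchanged.

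> **REACHABILITY.** Given a SyDS and configurations x and y, does the orbit of x contain y?
>
> **CONVERGENCE.** Given a SyDS and a configuration x, does the orbit of x contain a fixed point?
>
> **CONVERGENCE GUARANTEE.** Given a SyDS, does every orbit contain a fixed point?

All three problems are in PSPACE by simulation. We reduce from the evaluation of quantified Boolean formulas in prenex conjunctive normal form, which is PSPACE-complete [12].

**Signals and Chains.** A *signal* is a map a: ℤ → 𝔽₂. Its *pulses* are the times t with a(t) = 1. We write **1** for the constant signal and z for the delay operator, (za)(t) = a(t−1). If P is a power of two, then

$$(1+z)^P=1+z^P,\qquad (1+z)^{P-1}=1+z+\dots+z^{P-1}.$$

We use four *gates*, each relating an input a to an output y:

$$\begin{aligned}
\mathsf N:\ & y(t)=1+a(t), & \mathsf T:\ & y(t)=a(t)\wedge\neg y(t-1),\\
\mathsf I:\ & y(t)=a(t)+y(t-1),\qquad & \mathsf F:\ & y(t)=a(t)\vee\neg y(t-1).
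\end{aligned}$$

The *integrator* I has two possible outputs, the solutions of (1+z)y = a. The gates T and F will only receive signals whose constant stretches have bounded length, so their outputs are unique. The gate T *thins*: it keeps the first, third, fifth, … pulse of each maximal block of ones. The gate F *fills*: its output at t is 1 exactly if the last input pulse at or before t has the parity of t.

A *chain* is a finite sequence of gates. A *run* is a sequence of signals y₀, …, y_N in which yᵢ is an output of the i-th gate on input yᵢ₋₁. Runs describe the dynamics of a Boolean directed path via

$$x_i^t=y_i(t-i).\tag{1}$$

A *family* is a set of signals that all coincide before some common time. A chain *realizes* a map Ψ on a family if there is an integer D and, for each member a, a run with input a and output z^D Ψ(a), such that all these runs coincide before some common time. In other words, one initialization works for all inputs. Realizable maps are closed under composition. We suppress the uniform shift D whenever possible.

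## 3 The Path Gadgets

This section shows that Boolean paths can simulate machines that pass many bits to one another.

A *toggle* over 𝔽₂ˢ is given by functions g: 𝔽₂ˢ → 𝔽₂ and h: 𝔽₂ˢ × 𝔽₂ → 𝔽₂ˢ with g(0) = 0 and h(0,0) = 0. It maps a stream u₀u₁… to the stream u′₀u′₁… defined by

$$b_0=0,\qquad b_{n+1}=b_n+g(u_n),\qquad u'_n=h(u_n,b_n).$$

A signal is *normal* if it contains no 00. A *defect* of a normal signal a is a time t with a(t−1) = a(t) = 1. A normal signal is determined by its defects and its distant past. Fix

$$Q=2^{17},\qquad B=4Q,\qquad L=QB.$$

For a power series x = Σ xᵢwⁱ ∈ 𝔽₂[[w]], let code(x) be the normal signal that has ones at the negative odd times and whose defects are

$$iL+r(B-1)\qquad\text{for }x_i=1\text{ and }0\le r<Q.$$

We call i a *slot*. Given R ≥ 2s, we encode a stream u by placing the bits of uₙ in slots nR, nR+2, …, nR+2(s−1), and zeros in all other slots. Let ⟨u⟩ be the code of this series.

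**Theorem 6.** *For every s there is a power of two R such that, for every toggle over 𝔽₂ˢ, some chain realizes ⟨u⟩ ↦ ⟨u′⟩.*

### Operations on defects

Let a be normal and let d be the indicator signal of its defects. Then (1+z)a = **1** + d. A *counter* for a is an integer function n that increases by 1 at each defect and is otherwise constant. The defect at which n reaches j is denoted t_j, and *gap j* is t_{j+1} − t_j.

Lemmas 7–11 concern a family of normal signals whose counters coincide in the distant past. "We can" means that one chain realizes the stated operation on the whole family. Our auxiliary signals are always defined by the same formula for all members, so they too coincide in the distant past.

The quantity a(t) + t + n(t) is constant modulo 2. Hence all gaps are odd, and t_j + j has the same parity throughout the family. Integers of this parity are called *admissible*. We use three facts.

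- **(F1)** F(y) is normal. Its defects are the pulses of y at odd distance from the preceding pulse.
- **(F2)** The chain I, T, F turns y into F(y′), where y′ keeps every second pulse of y. Either choice of y′ is possible.
- **(F3)** If (1+z)ᵏy = **1** + d with k ≥ 1, then k−1 integrators, preceded by N if necessary, turn a into y.

Fact (F1) follows from the description of F. For (F2), let the integrator switch on at the pulses of y′. Then T outputs these pulses, each followed by further pulses of the same parity, and the further pulses do not affect F. For (F3), the signal (1+z)^{k−1}y + a is annihilated by 1+z. It is therefore a constant, and the distant past determines which.

Let P be a power of two and ε ∈ {1, −1}. A signal is *(P, ε, c)-aligned* if t_j ≡ c + εj (mod P) for all j.

**Lemma 7 (Rounding).** *Put η = (1+ε)/2. In (a) and (b), assume that P ≥ 2, the input is (P, ε, c)-aligned, and all gaps are at least 3.*

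*(a) We can produce W(t) = [t − εn(t) ≡ c + η (mod P)]. Consecutive pulses of W are at distance P, except that for each j a distance P + ε ends at t_j + η.*

*(b) We can perform the following (P, ε, c)-step. Defects with t_j ≡ c + εj (mod 2P) stay in place. Every other defect t_j advances by P, unless gap j equals P + ε, in which case t_j and t_{j+1} are both deleted.*

*(c) If c is admissible and all gaps are at least 2P, we can (P, ε, c)-round: each t_j advances to the first time t ≥ t_j with t ≡ c + εj (mod P).*

*Proof.* (a) The function τ(t) = t − εn(t) increases by 1 in each step except at defects, where τ(t_j) ≡ c (mod P). There it either stalls at a value congruent to c (if ε = 1) or skips a value congruent to c−1 (if ε = −1). So it takes each value congruent to c+η exactly once, and the distances are as claimed.

A window (t−P, t] thus contains exactly one pulse unless t is a defect, in which case it contains zero or two. Hence (1+z)^{P−1}W = **1** + d, and (F3) applies.

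(b) Apply (F2) to W, keeping the pulses with τ ≡ c + η (mod 2P). The pulse t_j + η is kept exactly if t_j ≡ c + εj (mod 2P). By (F1), a kept pulse becomes a defect exactly if one, but not both, of the two preceding distances in W equals P + ε. This is the stated operation, shifted by η.

(c) The input is (2, ε, c)-aligned. Apply (b) with moduli 2, 4, …, P/2. Each defect advances by less than P in total, so no deletion occurs. ∎

Rounding with the two signs in turn moves defects relative to one another.

**Lemma 8 (Moving).**

*(a) On an (8, 1, c)-aligned input, we can advance all t_j with j ≡ r (mod 4) by a given multiple of 8, provided all gaps are at least 24 before and after the move.*

*(b) On any input, we can advance all defects with numbers of one parity by a given δ ≥ 0, provided all gaps are at least 40 before and after the intended move. Every defect ends within 14 of its intended position.*

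*Proof.* (a) First (8, −1, c+2r+6)-round. This advances t_j by (6+2r−2j) mod 8, which equals 6 exactly if j ≡ r (mod 4). Then (8, 1, c+4)-round. The total advance is 12 if j ≡ r and 4 otherwise. Discard the uniform shift by 4 and repeat.

(b) Round with modulus 8 and sign 1. Then use (a) to advance the two relevant residue classes by 8⌈δ/8⌉. ∎

**Lemma 9 (Cancelling).** *Let ℓ ≥ 9 be odd. Suppose all gaps are at least 8, and every odd-numbered gap equals ℓ or is at least ℓ+4. We can delete both ends of every odd-numbered gap of length ℓ. Each remaining t_j advances by e_j if j is even, and by ℓ−1+e_j if j is odd. Here e_j ∈ {0,2}, and e_j = e_{j+1} whenever gap j is congruent to ℓ modulo 4.*

*Proof.* Choose ε ≡ ℓ (mod 4) and an admissible c, and (4, ε, c)-round. The advances e_j have the stated properties. All gaps are now congruent to ℓ modulo 4. The odd-numbered gaps of length ℓ are unchanged, and the others are still at least ℓ+4.

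On a (4, ε, c)-aligned signal, a (2, −ε, c)-step advances exactly the odd-numbered defects by 2. If nothing is deleted, the result is (4, −ε, c)-aligned. Perform (ℓ−1)/2 such steps with alternating signs. All steps but the last see gaps of at least 5 and delete nothing. The last step has sign 1, and the gaps of original length ℓ then have length 3. It deletes exactly their ends. ∎

**Lemma 10 (Filtering).** *Let c be admissible and all gaps be at least 16. We can delete the defects with t_j ≢ c + j (mod 4). Each surviving defect advances by 1 or 2. Two survivors advance equally if an even number of defects is deleted between them.*

*Proof.* Let k(t) be a bit that is 0 at a fixed time in the common past and flips at each defect to be deleted. Put

$$y(t)=k(t)+[\,t-n(t)\equiv c+1 \pmod 4\,].$$

Between defects, y is 4-periodic with a single one or a single zero per period, so F(T(y)) alternates there. The following table shows times −4, …, 7 around a defect at time 0.

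| Defect | k before | y | T(y) | F(T(y)) |
|---|---|---|---|---|
| kept | 0 | 1000 0100 0100 | 1000 0100 0100 | 1010 1101 0101 |
| kept | 1 | 0111 1011 1011 | 0101 0010 1010 | 0101 0110 1010 |
| deleted | 0 | 0010 1110 1110 | 0010 1010 1010 | 1010 1010 1010 |
| deleted | 1 | 1101 0001 0001 | 0101 0001 0001 | 0101 0101 0101 |

Four consecutive values of y have even sum exactly if they end at a defect. Thus (1+z)³y = **1** + d, and (F3) produces y. Now apply T and F. By the last column, a kept defect advances by 1+k and the others disappear. ∎

So far no operation increases the number of defects. The next lemma is the key step.

**Lemma 11 (Doubling).** *Let C = 1024 and δ ≥ 0. If all gaps are at least δ + C, we can replace each defect t by two defects, lying within C of t and of t + δ respectively.*

*Proof.* Put P = 64. The plan is to turn each defect into an irregular beat of a clock, and then remove the regular beats.

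*Alignment.* Round with modulus 4P and sign 1. Then use Lemma 8(a) to advance t_j by P·(j mod 4). Each defect has moved by less than 7P, and the new positions satisfy

$$t_j\equiv c+(P+1)j \pmod{4P}.\tag{2}$$

*The clock.* The signal is (P, 1, c)-aligned, so we can produce W as in Lemma 7(a). Number its pulses pᵢ so that pᵢ − n(pᵢ) = c + 1 + iP. Give pᵢ the *label* μᵢ = (i − n(pᵢ)) mod 4.

The label increases by 1 across a distance P and is unchanged across a distance P+1. If pᵢ = t_j + 1, then (2) gives i ≡ j (mod 4), so μᵢ = 0. The labels therefore cycle through 0, 1, 2, 3, with one repeated 0 for each input defect.

Apply N and I to obtain y with (1+z)y = **1** + W. This signal alternates, except that y(pᵢ) = y(pᵢ−1). The value y(pᵢ) flips across a distance P and is unchanged across a distance P+1. We may thus choose the integrator's output so that y(pᵢ) = 1 exactly if μᵢ is even. By (F1), the defects of F(y) are

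$$p'_i=p_i+[\mu_i\text{ is odd}].$$

*Filtering.* Modulo 4 we have p′ᵢ − i ≡ c + 1 − μᵢ + [μᵢ is odd]. This equals c+1 for labels 0 and 1, and c−1 for labels 2 and 3. Use Lemma 10 to keep only labels 2 and 3. The resulting gaps are:

- P+1 from label 2 to label 3;
- exactly 3P−1 from label 3 to label 2 if the deleted labels between them were 0, 1;
- 4P±1 from label 3 to label 2 if the deleted labels between them were 0, 0, 1.

The last case occurs once for each input defect t_j. Before filtering, the ends of that gap were t_j − 2P + 1 and t_j + 2P + 1.

*Cancelling.* Renumber so that the defects of label 3 have odd numbers, and apply Lemma 9 with ℓ = 3P−1. Only the ends of the exceptional gaps survive. They lie in t_j + P + [0,3] and t_j + 2P + [2,5].

Finally, advance the second defect of each pair by δ, using Lemma 8(b). The gaps are large enough for this, and the total error is at most 10P + 14 < C. ∎

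### Exact operations on encoded series

An operation on power series is *available* if the corresponding map on codes is realizable. The errors above are absolute constants, so k doublings create 2ᵏ defects with an error of only O(k). This allows one final rounding to remove the error completely.

**Lemma 12.** *The operation x ↦ (1+w)x is available. On series without the pattern 101, so is x ↦ (1+w)(x ∨ wx), where ∨ is taken slot by slot.*

*Proof.* Number the defects of code(x) from 0. The odd-numbered gaps inside a slot have length B−1. The gap between consecutive nonzero slots i < i′ is also odd-numbered, and has length (i′−i−1)L + B + Q − 1.

Apply Lemma 9 with ℓ = B−1. The gaps between slots are congruent to ℓ modulo 4, so they become exactly (i′−i−1)L + Q + 1. Apply Lemma 9 again with ℓ = Q+1. A maximal block of nonzero slots i, …, i′ now leaves just two defects. The first lies in iL + [0,4]. The second lies in

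$$i'L+(Q-1)(B-1)+(B-2)+Q+[0,4]=(i'+1)L+[-1,3].$$

For the second operation, additionally advance the second defect of every block by L, using Lemma 8(b). This is permitted because blocks are separated by at least two zero slots.

Let x′ be the desired result. In both cases we now have one defect within 18 of iL for each i with x′ᵢ = 1, and no others.

Apply Lemma 11 with δ = 2ʰ(B−1) for h = 16, 15, …, 0. The accumulated error never exceeds 18C < Q/4. Before each application all gaps are at least 2δ − Q/2 ≥ δ + C, so the lemma applies. We obtain one defect within Q/4 of each defect of code(x′), and no others.

If defect number j of code(x′) lies at iL + r(B−1), then j ≡ r (mod Q). Its position is thus congruent to −j modulo Q. Choose an admissible c ∈ {Q/2, Q/2+1} and (Q, −1, c)-round; all gaps exceed 2Q. Every defect lands exactly c steps after its intended position. The output is z^c code(x′). ∎

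**Lemma 13.** *Let R be a power of two and ν an R-periodic bit sequence. The operation x ↦ ν·X is available, where X = x/(1+w^R) and the product is taken slot by slot.*

*Proof.* Put M = LR. Let d_x and d_X be the defect indicators of code(x) and code(X), so that (1+z^M)d_X = d_x.

Define an M-periodic signal m as follows. For each i ∈ ℤ and each even r with 0 ≤ r < Q, put e = iL + r(B−1). Place a pulse at e if νᵢ = 1, and at e+2 if νᵢ = 0. Also place a pulse at every time congruent to −2 modulo M. All pulses of m are at even times, and there is an odd number of them per period.

For y = m + (1+z)d_X we get (1+z)^{M−1}y = **1** + d_x. So (F3) produces y from code(x). We determine the defects of F(y) from (F1), noting that e = iL + r(B−1) has the parity of r.

- If Xᵢ = 0, slot i has only even pulses and contributes no defect.
- If Xᵢ = νᵢ = 1, the pulses near e are {e+1} for even r and {e, e+1} for odd r. Each r contributes the single defect e+1.
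- If Xᵢ = 1 and νᵢ = 0, the pulses near e are {e, e+1, e+2} for even r and {e, e+1} for odd r. Each r contributes two adjacent defects, that is, a block 111.

In each case the last pulse of the slot is even, so the slots do not interfere.

Finally apply T and N. The gate T turns each block 111 into 101, removing its defects. Each single defect advances by 1. The output is z² code(ν·X). ∎

*Proof of Theorem 6.* Combining Lemmas 12 and 13, the following operations are available for every power of two R:

- multiplication by 1+w, and hence by 1+w^R;
- division by 1+w^R, including the case R = 1;
- *selection* x ↦ ν·x, for R-periodic ν;
- x ↦ x ∨ wx, on series without the pattern 101.

A *layout* is a list of nonnegative integers p₁ < … < p_m whose cyclic differences, including p₁ + R − p_m, are at least 2. It stores a stream of m-bit lists by placing bit i of list n in slot nR + pᵢ, with zeros elsewhere. Adding a constant to a layout only shifts the code.

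Multiplying by 1+w and then selecting advances any chosen subset of positions by 1. This lets us pass between any two layouts p and p′ of the same length. Shift p′ so that p′ ≥ p, and go through the layouts min(pᵢ+θ, p′ᵢ) for θ = 0, 1, 2, ….

For sufficiently large R, we can therefore space the bits widely and perform the following operations on every list of the stream.

- *Erase a bit*, by selection.
- *Duplicate a bit*, by multiplying by 1+w² and selecting.
- *Replace two neighbouring bits by their XOR or their OR.* Put them at distance 2, with all other distances at least 8, and advance the first by 1. Apply 1+w or x ∨ wx. The second slot now holds the result, and selection removes all unwanted copies.
- *Swap two neighbouring bits*, by the standard crossover (α, β) → (α, α+β, β) → (β, α), which uses only duplication and XOR.
- *Delay the last bit by one list.* Shift the layout by R and reread it as p_m − R, p₁, …, p_{m−1}.

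Every Boolean function that vanishes at 0 is a sum of nonempty products, and αβ = α + β + (α ∨ β). Hence we can apply any function of (u_{n−1}, uₙ) that maps 0 to 0, where u₋₁ = 0.

To simulate a toggle, first compute (uₙ + u_{n−1}, g(u_{n−1})). Division by 1+w^R takes prefix sums along the stream and yields (uₙ, bₙ). Then apply h and return to the standard layout. There are finitely many toggles over 𝔽₂ˢ, so one R suffices for all of them. ∎

## 4 Hardness for Directed Paths

We first evaluate a formula with toggles. As in [6, 11], counters enumerate the assignments and each quantifier has one register. A toggle cannot reset its register, so we compute each stored value a second time to erase it. This is Bennett's idea of uncomputation [2].

Let Φ = Qₙξₙ … Q₁ξ₁ φ with φ in conjunctive normal form. We view the elements of 𝔽₂ˢ as records with a constant number of one-bit fields. The first field marks a record as *live*. Let 𝔩 be the live record whose other fields are 0. Unless stated otherwise, our toggles respond to a non-live record by keeping their state and outputting 0.

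**Lemma 14.** *There is a constant s such that, given Φ, one can construct in polynomial time a sequence of toggles over 𝔽₂ˢ with the following output on the stream 𝔩𝔩𝔩…. If Φ is false, the output is always 0. If Φ is true, it is 𝔩 at the times t ≡ (4ⁿ−1)/3 (mod 4ⁿ) and 0 otherwise. All intermediate streams have period 4ⁿ.*

*Proof.* A toggle can add a carry field to its state, update that field, and copy its old state into another field. A sequence of 2n such toggles with incoming carry 1 counts modulo 4ⁿ. After its i-th pair of toggles, record t holds Dᵢ, the i-th least significant base-4 digit of t. We let ξᵢ = Dᵢ mod 2.

Use one such counter for each clause. As the digits appear, accumulate the value of the clause in one field. Accumulate the conjunction of the clauses in a field v. The fields are reused, so their number is constant. After the last clause, v is the value of φ.

Set a field e to 1 and add one more counter. After its i-th pair, insert a toggle with state rᵢ that acts as follows, always using the old values on the right-hand side:

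- if e = 1 and Dᵢ ∈ {0,2}, it adds v to rᵢ;
- it replaces v by rᵢ ∨ v if Qᵢ = ∃, and by rᵢ ∧ v if Qᵢ = ∀;
- it replaces e by e ∧ [Dᵢ = 1].

After this toggle, e = 1 exactly if D₁ = … = Dᵢ = 1. We claim that v then equals the value of Qᵢξᵢ … Q₁ξ₁ φ under the current assignment of the higher variables.

Consider a block of 4ⁱ times in which the higher digits are constant. The toggle receives e = 1 four times, with Dᵢ = 0, 1, 2, 3. By induction the incoming values are v₀, v₁, v₀, v₁, where v_β is the value of the preceding subformula for ξᵢ = β. Starting from rᵢ = 0, the toggle stores v₀, outputs the correct combination with v₁, and erases v₀. It ends the block with rᵢ = 0. This proves the claim and the periodicity.

A last toggle outputs 𝔩 if e ∧ v, and 0 otherwise. ∎

The remaining difficulty is that REACHABILITY requires a complete target configuration, including the internal states of all gadgets.

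**Theorem 1.** *REACHABILITY is PSPACE-complete on Boolean SyDS whose network is a directed path.*

*Proof.* Take s from Lemma 14 and R from Theorem 6, and put Λ = LR. Fix a chain, together with its runs, for each of the finitely many toggles. We call these chains *gadgets*. Let K ≥ 1 bound their lengths. All of this is independent of Φ.

**Claim.** *If the input of a gadget is a code that is T-periodic from time t on, then all signals in the gadget are 2^K T-periodic from time t + K(K+3) on.*

*Proof of the Claim.* If the output of a gate is constant on an interval, its input is constant on that interval without its first point. A code has no constant stretch longer than 2, so no signal in the gadget has one longer than K+2. The gate T forgets its state when it reads 0, and F does so when it reads 1. These two gates therefore inherit the period of their input within K+3 steps. The gates N and I at most double the period, with no transient. ∎

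By adding dummy variables, we may assume that n exceeds both the number of clauses and a sufficiently large constant. The path has three parts.

*The source* emits the signal σ = ⟨𝔩𝔩𝔩…⟩ from time 0 on, where it has period Λ. Let ∇σ(t) = σ(t+1) + σ(t). Since Λ is a power of two, ∇^{Λ−1}σ is constant for t ≥ 0. So a constant node followed by Λ−1 suitably initialized integrators produces σ. The last source node has index 0.

*The evaluator* consists of the gadgets for the toggles of Lemma 14.

*The detector* consists of the gadgets for K+1 further toggles, followed by one node that copies its predecessor. These toggles count live records modulo 2^{K+1}. The last of them holds the top bit. Regardless of its input, it outputs 𝔩 if that bit is 1, and 0 otherwise.

Let N = O(n²) be the number of gates in all gadgets together. The shifts accumulated along the path are O(N).

*The starting configuration.* By (1), node i ≥ 1 must start in state yᵢ(−i). At negative times, the run coincides with the run on input ⟨0⟩. By the Claim, the latter is in each gadget a shift of a fixed periodic run. So the starting states can be read from a finite table.

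*Behaviour of the detector.* If Φ is false, the last gate outputs an alternating signal. The last two nodes then differ at all times.

If Φ is true, the detector receives a live record at each stream time (4ⁿ−1)/3 + i·4ⁿ. Its top bit is then 1 at all stream times within 4ⁿ/2 of 2^K·4ⁿ. Throughout this range, its output signal has a defect at the start of every record.

*The target configuration.* Put T = Λ·4ⁿ. By Lemma 14 and the Claim, the joint configuration of source and evaluator is 2^K T-periodic from a known time t₀ = O(N) on, whether or not Φ is true. Since n is large, we can compute t₁ ∈ [t₀, t₀+Λ) such that, if Φ is true, the last two nodes are both 1 at time t₂ = t₁ + 2^K T.

On the source and evaluator, let the target be their configuration at time t₁. We find it by direct simulation.

On the detector, let the target be the configuration it would have at time t₂ if Φ were true. This is also computable in polynomial time. The detector is a fixed finite automaton. Up to time t₂, its hypothetical input consists of O(1) fixed words separated by alternating stretches of known lengths, and repeated squaring handles these stretches.

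If Φ is true, the target is reached at time t₂. If Φ is false, it is never reached, because its last two states are equal. ∎

Hardness for larger domains follows by extending the local functions arbitrarily.

## 5 An Algorithm Using Directed Path Length

As in [6], we use the fact that small subsystems of the same type evolve in lockstep. We classify subsystems by their behaviour as automata, which allows them to have arbitrarily many in-neighbours.

**Theorem 2.** *There is a computable function f such that every orbit of a SyDS with network G and domain size q contains at most f(λ(G), q) configurations. Hence REACHABILITY is fixed-parameter tractable when parameterized by λ.*

*Proof.* Colour each node by its depth in a depth-first search forest of G. This uses at most λ = λ(G) colours. In any strongly connected subgraph, the node discovered first is an ancestor of all the others, by the white-path theorem [5]. It is therefore the unique node of minimum colour in that subgraph.

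A *driven system* on a node set U with A *letters* consists of a starting configuration of U and A synchronous update maps, each with network G[U]. Its *size* is the number of configurations reachable by applying these maps in any order. We show by induction on h that the size is at most a computable, nondecreasing function f_h(A) whenever U uses at most h colours. The function also depends on λ and q. For h = 0, take f₀ = 1.

First let G[U] be strongly connected, and let v be its node of minimum colour. Treat the state of v as part of the letter. Then U − v is a driven system with qA letters and at most h−1 colours. So U has size at most

$$s(A)=q\,f_{h-1}(qA).$$

In general, arrange the strong components of G[U] in layers according to the longest chain of components leading to them. There are at most λ layers, and arcs between components lead to later layers. Suppose that the first i layers have at most Nᵢ reachable joint configurations, where N₀ = 1.

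Treat this joint configuration as part of the letter. All components of layer i+1 are then driven by a common alphabet of at most A′ = A·Nᵢ letters. Each is an automaton with an initial state and at most s = s(A′) reachable states. Up to isomorphism there are at most s^{sA′+1} such automata, and isomorphic ones are always in corresponding states. Hence we may take

$$N_{i+1}=N_i\cdot s^{\,s^{sA'+1}}\qquad\text{and}\qquad f_h(A)=N_\lambda.$$

An ordinary SyDS is a driven system with one letter. Its orbit thus has at most f_λ(1) configurations, and simulating that many steps decides REACHABILITY. ∎

The function f is enormous. The next result, which reuses the idea of private counters from [6], shows that this cannot be avoided.

**Theorem 15.** *REACHABILITY is PSPACE-hard on Boolean networks with N nodes and treedepth O(log\* N). Unless P = PSPACE, it therefore has no fixed-parameter algorithm, for treedepth or for λ, whose parameter dependence is a tower of exponentials of fixed height.*

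*Proof.* A *clock of period T* is a network with a periodic orbit of length T, along which a designated node is 1 exactly once. Its starting configuration sets the phase of this tick.

Given such a clock and m ≤ T, take m cells and one control, each consisting of O(1) nodes. Cell j has a private copy of the clock that ticks at the times t ≡ j (mod T). The control is adjacent to all other nodes. When clock j ticks, the control and cell j update one another. This implements a finite control that sweeps repeatedly over a tape of length m. Deleting the control and then the cells leaves only copies of the clock, so the treedepth increases by O(1).

Let the control increment an m-bit number in each sweep and signal each overflow for one step. This gives a clock of period 2ᵐT. To obtain period at least n, take m = ⌈log₂ n⌉ and recurse, starting from a single alternating node. The resulting clock has O(n) nodes and treedepth O(log\* n).

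Now use this clock with n cells to simulate, by sweeps, a fixed linear-space Turing machine for a PSPACE-complete language. On acceptance, the control blanks the tape and remains in a special state. The target consists of this state, the blank tape, and the starting configurations of the clocks.

Finally, a tower of fixed height evaluated at 2^{O(log\* N)} is O(N). ∎

## 6 Restricting to Strong Components

We now prove Theorem 4 and Corollary 5. The lower bounds use a spreading state, a standard device in the study of nilpotency [7, 8].

*Proof of Theorem 4.* For the upper bounds, put F = f(λ\*(G), q) and consider the strong components in topological order. Once all earlier components have become constant, the next one evolves autonomously. By Theorem 2, it becomes constant within F further steps or never. An orbit therefore converges exactly if it is at a fixed point after |V(G)|·F steps. This gives the algorithm for CONVERGENCE. It also shows that, for bounded λ\*, a non-converging configuration can be verified in polynomial time.

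For the lower bounds, we place a system on an initial segment of the given path and add a state ⊥. Fix a spanning out-tree of the strong component, rooted at the last node of the segment. A node enters ⊥ if it, its tree parent, or its predecessor on the segment is in ⊥. Unused domain values are treated as ⊥. Otherwise, nodes off the segment keep their states. Once ⊥ appears on the segment, it fills the component and the system converges.

(1) Use the source and evaluator from Theorem 1, followed by a copying node. This node enters ⊥ if it and its predecessor are both 1. Start as in Theorem 1, with all nodes off the segment in state 0. If Φ is true, the evaluator eventually outputs a defect and ⊥ appears. If Φ is false, the evaluator's output alternates forever. Three states suffice.

(2) Use one node for each toggle of Lemma 14. The node stores the state of the toggle and its latest output record, so a constant domain size q₀ suffices. The first node always reads 𝔩. Add a field that remembers the outgoing carry of the first counter. A node enters ⊥ in each of the following cases:

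- the outgoing carry of a counter differs from the remembered one;
- register i receives e = 1 and Dᵢ = 3 while rᵢ = 1;
- the last toggle receives e = 1 and v = 0.

If Φ is true, the periodic computation of Lemma 14 triggers none of these cases. It gives an orbit that does not converge.

Conversely, suppose some orbit does not converge. Then ⊥ never appears on the segment, and eventually all records are live. Every counter then counts records modulo 4ⁿ, and the first check forces all counters to agree. The second check forces rᵢ = 0 at the start of every later block of 4ⁱ records. From then on, the induction in Lemma 14 applies. By the third check, Φ is true. ∎

*Proof of Corollary 5.* Bounded treedepth implies bounded λ\*, which gives membership in coNP. Hardness on stars was noted in [6]: let the leaves keep their states, and let the centre flip whenever they satisfy a given formula.

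For the second statement, apply Theorem 4(2) to a directed cycle with a fixed domain size 2ᵏ ≥ q₀. Replace each node by k Boolean nodes, each of which reads its own group and the preceding group. The dynamics are unchanged, and both pathwidth and degree are O(k). ∎

## 7 Concluding Remarks

Long directed paths are the only structural obstacle to deciding REACHABILITY. Without them, all orbits are short. With them, one bit of state and one in-neighbour per node already suffice for PSPACE-completeness.

Two questions remain. First, our lower bounds for the convergence problems on *arbitrary* networks with large λ\* need more than two states. We do not determine the corresponding Boolean boundary, and the directed cycle is the natural test case. Second, the gadgets of Section 3 have constant but very large size. It would be interesting to know whether REACHABILITY is already hard on paths that repeat a short pattern of gates, such as the counter of Eiben et al.

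## References

[1] C. L. Barrett, H. B. Hunt III, M. V. Marathe, S. S. Ravi, D. J. Rosenkrantz, R. E. Stearns. Complexity of reachability problems for finite discrete dynamical systems. *J. Comput. Syst. Sci.* 72, 2006.

[2] C. H. Bennett. Logical reversibility of computation. *IBM J. Res. Dev.* 17, 1973.

[3] D. Chistikov, G. Lisowski, M. Paterson, P. Turrini. Convergence of opinion diffusion is PSPACE-complete. *AAAI*, 2020.

[4] M. Cook. Universality in elementary cellular automata. *Complex Systems* 15, 2004.

[5] T. H. Cormen, C. E. Leiserson, R. L. Rivest, C. Stein. *Introduction to Algorithms*, 3rd edition. MIT Press, 2009.

[6] E. Eiben, R. Ganian, T. Hamm, V. Korchemna. A structural complexity analysis of synchronous dynamical systems. *AAAI*, 2023. arXiv:2312.08385.

[7] E. Goles, P. Montealegre, M. Ríos-Wilson, G. Theyssier. On the impact of treewidth in the computational complexity of freezing dynamics. arXiv:2005.11758.

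[8] J. Kari. The nilpotency problem of one-dimensional cellular automata. *SIAM J. Comput.* 21, 1992.

[9] K. Krohn, J. Rhodes. Algebraic theory of machines I. *Trans. Amer. Math. Soc.* 116, 1965.

[10] A. Richard. On the length of attractors in boolean networks with an interaction graph by layers. arXiv:0810.5482.

[11] D. J. Rosenkrantz, M. V. Marathe, S. S. Ravi, R. E. Stearns. Synchronous dynamical systems on directed acyclic graphs: complexity and algorithms. *AAAI*, 2021; *ACM Trans. Comput. Theory*, 2024.

[12] L. J. Stockmeyer, A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.
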